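\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\gfls}{(-\Delta_g)^s}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Global regularity for the fractional $g$-Laplacian]{Global H\"older regularity for the fractional $g$-Laplacian: a short proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Fern\'andez Bonder, Salort and Vivas on H\"older continuity up to the boundary for the fractional $g$-Laplacian with bounded right hand side. A single comparison lemma is applied twice: to the solution and its translates, and to the solution and a small power of the distance to a point. No Harnack inequality, De Giorgi iteration, tail estimate or flattening of the boundary is needed. The proof does not use the convexity of $g$, and it covers all bounded open sets with an exterior density condition. In $C^{1,1}$ domains, one more barrier gives the optimal exponent $s$.
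\end{abstract}

\maketitle

\section{Introduction and main results}

The purpose of this note is to give an elementary proof of global H\"older regularity for the problem
\begin{equation}\label{eq.dir}
\left\{\begin{array}{rcll}
\gfls u&=&f&\text{in }\Omega,\\
u&=&0&\text{in }\R^n\setminus\Omega.
\end{array}\right.
\end{equation}
Here $s\in(0,1)$, the set $\Omega\subset\R^n$ is open and bounded, $f\in L^\infty(\Omega)$, and
\[
\gfls u(x):=2\,\mathrm{p.v.}\int_{\R^n}g\left(\frac{u(x)-u(y)}{|x-y|^s}\right)\frac{dy}{|x-y|^{n+s}}
\]
is the operator associated in \cite{FBS} with a Young function $G$, where $g=G'$.

When $g$ is a power, the regularity theory for \eqref{eq.dir} is well developed. Ros-Oton and Serra \cite{RS1} treated the fractional Laplacian. For the fractional $p$-Laplacian, interior H\"older continuity was proved by Di Castro, Kuusi and Palatucci \cite{DKP} (see \cite{CDI} for an alternative proof) and global H\"older continuity by Iannizzotto, Mosconi and Squassina \cite{IMS}. The optimal class $C^s(\overline\Omega)$ is reached in \cite{IM1,IM2}.

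For general convex $g$ and $C^{1,1}$ domains, global H\"older regularity is the main theorem of Fern\'andez Bonder, Salort and Vivas \cite[Theorem 1.1]{FBSV}. Their proof follows the plan of \cite{IMS}. In the interior it uses a weak Harnack inequality and an oscillation decay argument with control of the nonlocal tails. At the boundary it uses the solution $(x_n)_+^s$, a flattening diffeomorphism, and an $L^\infty$ bound derived from the torsion problem in a ball. The two estimates are then glued together.

Later work on equations with Orlicz growth relies on the method of De Giorgi. We refer to \cite{BKO,CKW,Sch} for interior estimates, and to \cite[Theorem 4.8]{KL}, which extends a result of \cite{KKP}, for H\"older continuity at the boundary under a measure density condition. This method allows measurable coefficients, but it needs energy estimates, Sobolev--Poincar\'e inequalities, and iterations over both levels and scales. For powers there are also methods that exploit translation invariance: the integral estimates for finite differences of \cite{BLS}, and the Ishii--Lions arguments of \cite{BT,X}. They give much better interior exponents. To apply the Ishii--Lions method to a weak solution, however, one first has to know that it is continuous and solves the equation in the viscosity sense.

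We show that for problem \eqref{eq.dir} translation invariance can be used directly in the weak formulation, with no previous information on the solution. Put $R:=1+\diam\Omega$. Our only geometric assumption is that for some $\theta\in(0,\frac12]$
\begin{equation}\label{eq.dens}
|B_r(z)\setminus\Omega|\geq2\theta|B_r|\qquad\text{for all }z\in\partial\Omega,\ 0<r\leq R.
\end{equation}
If $\partial\Omega$ is $C^{1,1}$, then $\Omega$ satisfies the \emph{uniform exterior ball condition}: for some $r_0\in(0,1]$, each $z\in\partial\Omega$ lies on the boundary of a ball of radius $r_0$ disjoint from $\Omega$. In that case $B_r(z)\setminus\Omega$ contains a ball of radius $rr_0/(2R)$, so \eqref{eq.dens} holds.

\begin{thm}\label{thm.main}
Assume that $g$ satisfies \eqref{L} below. Let $\Omega$ be a bounded open set with $C^{1,1}$ boundary or, more generally, one that satisfies \eqref{eq.dens}. There are $\alpha\in(0,s]$ and $C>0$, depending only on $n$, $s$, $\Lambda$ and $\Omega$, such that every weak solution $u\in W^{s,G}_0(\Omega)$ of \eqref{eq.dir} belongs to $C^\alpha(\overline\Omega)$ and
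\begin{equation}\label{eq.main}
\|u\|_{C^\alpha(\overline\Omega)}\leq C\,g^{-1}\big(\|f\|_{L^\infty(\Omega)}\big).
\end{equation}
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.1]{FBSV}, where $g$ is convex and satisfies $1<\lambda\leq tg'(t)/g(t)\leq\Lambda$. The bound there is stated as a constant depending on $n,s,\lambda,\Lambda,\Omega$ and $\|f\|_{L^\infty(\Omega)}$. Such a statement presupposes a normalization of $g$, as the family $g(t)=\ve|t|t$ shows. If $g(1)=1$, then $g^{-1}(t)\leq\max\{1,t\}$ and \eqref{eq.main} gives a bound of that form.
\end{rem}

The proof rests on one observation, Lemma \ref{lem.comp}: the comparison principle tolerates an error in the equation if the two functions are already separated on a fixed proportion of a ball around each point. Let $d(x):=\dist(x,\R^n\setminus\Omega)$. We use the lemma in two steps.
\begin{enumerate}
\item We compare $u(\cdot+h)$ with $u$ plus a constant. Let $m(h)$ be the supremum of $u(\cdot+h)-u$. Of two consecutive increments of step $h$, one is at most $\frac12m(2h)$, and this gives the separation for free. If $|u|\leq Ad^\alpha$ with $A$ large, the outcome is
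\[
m(h)\leq\tfrac12m(2h)+A|h|^\alpha,
\]
and global H\"older continuity follows by summing a geometric series.
\item We obtain $|u|\leq Ad^\alpha$ by comparing $u$ with $A|x-z|^\alpha$, where $z\in\partial\Omega$. Now the separation takes place outside $\Omega$, where $u$ vanishes. This step also proves that $u$ is bounded.
\end{enumerate}

Several ingredients have known antecedents. The term that we keep in Lemma \ref{lem.comp} is the analogue, for a difference of two functions, of the ``good term'' in the nonlocal energy inequalities of \cite{CCV,Co}. Comparison with translates is classical in the calculus of variations, and the dyadic summation is the one in Marchaud's inequality. The first step can be seen as a weak counterpart of the nonlinear maximum principle of Constantin and Vicol \cite{CV} and of the arguments in \cite{BT,X}, all of which bound the operator from below at a maximum point. That a small power produces a small error is an idea used by Silvestre \cite{Si}. What we add is the way the separation is found in the first step, together with the reduction of the whole theorem to one lemma. The argument is global and uses translation invariance, so it does not reprove the weak Harnack inequality or the local estimates of \cite{FBSV}.

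Since the first step loses nothing in the exponent, a better barrier gives a better theorem. The following complement is not needed for Theorem \ref{thm.main}.

\begin{thm}\label{thm.sharp}
If $\Omega$ satisfies the uniform exterior ball condition, in particular if $\partial\Omega$ is $C^{1,1}$, then Theorem \ref{thm.main} holds with $\alpha=s$.
\end{thm}

This exponent cannot be improved: for $g(t)=t$, the function $(1-|x|^2)_+^s$ solves \eqref{eq.dir} in $B_1$ with $f$ constant (see \cite{RS1}).

Section \ref{sec.prel} fixes the notation. Section \ref{sec.comp} contains the comparison lemma and the first step, Section \ref{sec.bdry} contains the second step, and Section \ref{sec.main} concludes the proof of Theorem \ref{thm.main}. Appendix \ref{app.young} checks three elementary inequalities, and Appendix \ref{app.sharp} proves Theorem \ref{thm.sharp}.

\section{Preliminaries}\label{sec.prel}

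We write $\omega_n=|B_1|$ and $t_+=\max\{t,0\}$. Inequalities between measurable functions are understood almost everywhere.

\subsection{Young functions}
Throughout, $g\colon\R\to\R$ is odd, locally absolutely continuous, positive on $(0,\infty)$, and satisfies
\begin{equation}\label{L}
1\leq\frac{tg'(t)}{g(t)}\leq\Lambda\qquad\text{for a.e. }t>0.
\end{equation}
We use \eqref{L} through the following inequalities, proved in Appendix \ref{app.young}:
\begin{align}
\tau g(t)\leq g(\tau t)&\leq\tau^\Lambda g(t)&&\text{for }\tau\geq1,\ t\geq0,\label{g.scale}\\
g(a)-g(b)&\geq g\Big(\frac{a-b}{2}\Big)&&\text{for }a\geq b,\label{g.mono}\\
|g(a)-g(b)|&\leq\Lambda\frac{g(T)}{T}|a-b|&&\text{for }|a|,|b|\leq T,\ T>0.\label{g.lip}
\end{align}
By \eqref{g.scale}, $g$ is an increasing bijection of $\R$, and $g^{-1}(\tau t)\leq\tau g^{-1}(t)$ for $\tau\geq1$, $t\geq0$. The function $G(t):=\int_0^tg$ is even and convex, and $G(2t)\leq2^{\Lambda+1}G(t)$.

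\subsection{Fractional Orlicz-Sobolev spaces}
Set
\[
D_sv(x,y):=\frac{v(x)-v(y)}{|x-y|^s},\qquad d\mu:=\frac{dx\,dy}{|x-y|^n}.
\]
For a bounded open set $U$, let $X(U)$ consist of the measurable $v\colon\R^n\to\R$ with
\[
\int_UG(v)\,dx+\iint_{U\times\R^n}G(D_sv)\,d\mu<\infty.
\]
This is a vector space that contains the constants and is stable under $v\mapsto v_+$. By symmetry in $x$ and $y$, its elements that vanish outside $U$ form exactly the space used in \cite{FBSV},
\[
W^{s,G}_0(U)=\Big\{v\colon v=0\text{ in }U^c,\ \int_{\R^n}G(v)\,dx+\iint_{\R^n\times\R^n}G(D_sv)\,d\mu<\infty\Big\}\subset L^1(\R^n).
\]

\subsection{Notions of solutions}
For $v\in X(U)$ and $\varphi\in W^{s,G}_0(U)$ let
\[
\langle\gfls v,\varphi\rangle:=\iint_{\R^n\times\R^n}g(D_sv)\,D_s\varphi\,d\mu.
\]
The integral converges absolutely, because $D_s\varphi=0$ on $U^c\times U^c$ and $|g(a)b|\leq G(2a)+G(2b)$.

\begin{defi}
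A function $u\in W^{s,G}_0(\Omega)$ is a weak solution of \eqref{eq.dir} if $\langle\gfls u,\varphi\rangle=\int_\Omega f\varphi\,dx$ for all $\varphi\in W^{s,G}_0(\Omega)$. An inequality involving $\gfls$ holds weakly in $U$ if it holds when tested with each nonnegative $\varphi\in W^{s,G}_0(U)$.
\end{defi}

For barriers we use the following formula. If $v\in X(U)$ and $D_sv$ is bounded, then
\begin{equation}\label{eq.trunc}
\langle\gfls v,\varphi\rangle=\lim_{\ve\to0}\int_U\varphi\,I_\ve v\,dx,\qquad
I_\ve v(x):=2\int_{|x-y|>\ve}\frac{g(D_sv(x,y))}{|x-y|^{n+s}}\,dy.
\end{equation}
Indeed, by dominated convergence the pairing is the limit of the integrals over $\{|x-y|>\ve\}$. On this set the terms containing $\varphi(x)$ and $-\varphi(y)$ are separately integrable, and their integrals agree because $g$ is odd.

\section{Comparison and H\"older regularity}\label{sec.comp}

In this section we prove the comparison lemma and deduce that decay at the boundary implies global H\"older continuity. For $\theta\in(0,\frac12]$ put
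\[
c_\theta:=2^{-n-1}\omega_n\,\theta\,(\theta/4)^\Lambda.
\]

\begin{lem}\label{lem.comp}
Let $U$ be a bounded open set and $F\in L^\infty(U)$. Let $v_1,v_2\in X(U)$ satisfy
\[
\gfls v_1-\gfls v_2\leq F\quad\text{weakly in }U,\qquad v_1\leq v_2\quad\text{in }U^c.
\]
Assume that for each $x\in U$ there are $r,T>0$ and a measurable set $E\subset B_{2r}(x)$, all of which may depend on $x$, such that
\begin{equation}\label{eq.gap}
|E|\geq\theta|B_r|,\qquad v_2-v_1\geq\theta\,Tr^s\ \text{ in }E,\qquad F(x)<c_\theta\,r^{-s}g(T).
\end{equation}
Then $v_1\leq v_2$ in $\R^n$.
\end{lem}

\begin{proof}
Let $w=v_1-v_2$ and test with $\varphi=w_+\in W^{s,G}_0(U)$. This gives
\begin{equation}\label{eq.test}
\iint_{\R^n\times\R^n}J\,d\mu\leq\int_UF\varphi\,dx,\qquad J:=\big(g(D_sv_1)-g(D_sv_2)\big)D_s\varphi.
\end{equation}
Each factor of $J$ vanishes or has the sign of $D_sw$, so $J\geq0$.

Take $x\in U$ with $\varphi(x)>0$. For a.e. $y\in E$ we have $\varphi(y)=0$ and $|x-y|^s\leq2r^s$. Hence $D_sw(x,y)\geq\theta T/2$ and $D_s\varphi(x,y)\geq\varphi(x)/(2r^s)$. By \eqref{g.mono}, \eqref{g.scale} and \eqref{eq.gap},
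\[
\int_{\R^n}\frac{J(x,y)}{|x-y|^n}\,dy\geq\frac{|E|}{(2r)^n}\,g\Big(\frac{\theta T}{4}\Big)\frac{\varphi(x)}{2r^s}\geq c_\theta\,r^{-s}g(T)\varphi(x)>F(x)\varphi(x).
\]
If $\{\varphi>0\}$ had positive measure, integrating over it would contradict \eqref{eq.test}.
\end{proof}

From now on $u$ is a weak solution of \eqref{eq.dir}, and
\[
K:=\|f\|_{L^\infty(\Omega)},\qquad A_0:=R^sg^{-1}\big(2KR^s/c_\theta\big).
\]
Since $r^{\alpha-s}\geq R^{-s}$ for $0<r\leq R$ and $0<\alpha\leq s$, this choice ensures that
\begin{equation}\label{eq.A}
2K<c_\theta\,r^{-s}g(Ar^{\alpha-s})\qquad\text{whenever }A>A_0,\ 0<r\leq R,\ 0<\alpha\leq s.
\end{equation}

\begin{prop}\label{prop.holder}
Let $\alpha\in(0,s]$ and $A>A_0$. If $|u|\leq Ad^\alpha$, then $u$ has a representative that satisfies
\[
|u(x)-u(y)|\leq\frac{A}{1-2^{\alpha-1}}\,|x-y|^\alpha\qquad\text{for all }x,y\in\R^n.
\]
\end{prop}

\begin{proof}
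Write $u_h:=u(\cdot+h)$ and $m(h):=\esssup_{\R^n}(u_h-u)$. Since $u$ is bounded and vanishes outside a bounded set, $0\leq m\leq2\|u\|_\infty<\infty$. We claim that for $h\neq0$
\begin{equation}\label{eq.double}
m(h)\leq k:=\tfrac12m(2h)+A|h|^\alpha.
\end{equation}

Let $r=|h|$ and $U=\Omega\cap(\Omega-h)$. If $x\notin U$, then $d$ vanishes at one of the points $x$, $x+h$ and is at most $r$ at the other. Thus $u_h\leq u+k$ in $U^c$. If $U$ is empty, this proves the claim. Otherwise $r\leq R$. The operator commutes with translations and is unchanged by adding constants, so
\[
\gfls u_h-\gfls(u+k)=f(\cdot+h)-f\leq2K\quad\text{weakly in }U.
\]

Consider the set $S:=\{u_h-u\leq\frac12m(2h)\}$. For a.e. $y\in\R^n$,
\[
(u_h-u)(y)+(u_h-u)(y+h)=u(y+2h)-u(y)\leq m(2h),
\]
and so $y\in S$ or $y+h\in S$. Therefore, for any $x$, the set $E:=S\cap B_{2r}(x)$ satisfies
\[
|B_r|\leq|S\cap B_r(x)|+|S\cap B_r(x+h)|\leq2|E|.
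\]
In $E$ we have $u+k-u_h\geq Ar^\alpha=Tr^s$, where $T:=Ar^{\alpha-s}$. Together with \eqref{eq.A}, this verifies \eqref{eq.gap} for $v_1=u_h$, $v_2=u+k$ and $F=2K$. Lemma \ref{lem.comp} gives $u_h\leq u+k$, which is \eqref{eq.double}.

Applying \eqref{eq.double} to $h,2h,\dots,2^{N-1}h$ we find
\[
m(h)\leq2^{-N}m(2^Nh)+A|h|^\alpha\sum_{j=0}^{N-1}2^{(\alpha-1)j}.
\]
Since $m$ is bounded, letting $N\to\infty$ yields $m(h)\leq A|h|^\alpha/(1-2^{\alpha-1})$ for every $h$. The mollifications of $u$ then satisfy the asserted inequality everywhere. They converge to $u$ almost everywhere, and the result follows.
\end{proof}

\section{Boundary behavior}\label{sec.bdry}

It remains to prove the decay assumed in Proposition \ref{prop.holder}. We first show that a small power of the regularized distance to a point is almost a supersolution. Put
\[
C_1:=n\omega_n\Big(\frac{\Lambda}{1-s}+\frac{2}{s^2}\Big).
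\]

\begin{lem}\label{lem.barrier}
Let $z\in\R^n$, $\delta>0$ and $\rho(x):=(|x-z|^2+\delta^2)^{1/2}$. If $A>0$ and $0<\alpha\leq s/2$, then $v:=A\rho^\alpha$ belongs to $X(\Omega)$ and
\[
\gfls v\geq-C_1\alpha\,\rho^{-s}g(A\rho^{\alpha-s})\quad\text{weakly in }\Omega.
\]
\end{lem}

\begin{proof}
The function $\rho$ is $1$-Lipschitz and $\rho\geq\delta$, so $|D_sv|\leq C\min\{|x-y|^{1-s},|x-y|^{\alpha-s}\}$ for some finite $C$. Thus $D_sv$ is bounded, and it is $\mu$-integrable on $\Omega\times\R^n$. As $G(t)\leq|t|g(|t|)$, it follows that $v\in X(\Omega)$.

Fix $x$ and set $r=\rho(x)$, $T=Ar^{\alpha-s}$ and $e=(x-z)/r$, so that $|e|\leq1$. For $y=x+r\xi$, the ratio $t=\rho(y)/r$ satisfies
\[
t^2=1+2e\cdot\xi+|\xi|^2\leq(1+|\xi|)^2,
\]
and $D_sv(x,y)=-Tq(\xi)$, where $q(\xi):=(t^\alpha-1)/|\xi|^s$. Bernoulli's inequality says that $t^\alpha-1\leq\frac\alpha\beta(t^\beta-1)$ for $\beta\geq\alpha$. With $\beta=2$ and $\beta=s$ it gives, respectively,
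\[
q(\xi)\leq\alpha\frac{e\cdot\xi}{|\xi|^s}+\alpha|\xi|^{2-s}\qquad\text{and}\qquad q(\xi)\leq\frac\alpha s.
\]
We use the first bound with \eqref{g.lip} when $|\xi|\leq1$, noting that $2\alpha\leq1$. We use the second with \eqref{g.scale} when $|\xi|>1$. The result is
\[
g(Tq(\xi))\leq
\begin{cases}
g\big(\alpha T\,e\cdot\xi/|\xi|^s\big)+\alpha\Lambda g(T)|\xi|^{2-s},&|\xi|\leq1,\\[2pt]
\alpha g(T)/s,&|\xi|>1.
\end{cases}
\]
The term $g(\alpha T\,e\cdot\xi/|\xi|^s)$ is odd in $\xi$, so it contributes nothing on annuli centered at the origin. Hence, for $\ve<\delta$,
\begin{align*}
-I_\ve v(x)&=2r^{-s}\int_{|\xi|>\ve/r}\frac{g(Tq(\xi))}{|\xi|^{n+s}}\,d\xi\\
&\leq2\alpha r^{-s}g(T)\left(\Lambda\int_{B_1}|\xi|^{2-2s-n}\,d\xi+\frac1s\int_{B_1^c}|\xi|^{-n-s}\,d\xi\right)=C_1\alpha\,r^{-s}g(T).
\end{align*}
We conclude by \eqref{eq.trunc}.
\end{proof}

\begin{prop}\label{prop.bdry}
Assume \eqref{eq.dens}, and let
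\begin{equation}\label{eq.alpha}
\alpha:=\min\Big\{\frac s2,\frac{c_\theta}{2C_1}\Big\}.
\end{equation}
Then $|u|\leq Ad^\alpha$ for every $A>A_0$.
\end{prop}

\begin{proof}
Fix $z\in\partial\Omega$ and $\delta\in(0,1]$, and let $v=A\rho^\alpha$ be as in Lemma \ref{lem.barrier}. Then $u=0\leq v$ in $\Omega^c$, and
\[
\gfls u-\gfls v\leq F:=K+\tfrac12c_\theta\,\rho^{-s}g(A\rho^{\alpha-s})\quad\text{weakly in }\Omega.
\]
The function $F$ is bounded because $\rho\geq\delta$. Given $x\in\Omega$, choose
\[
r=\rho(x)\leq R,\qquad T=Ar^{\alpha-s},\qquad E=B_r(z)\setminus\big(\Omega\cup B_{\theta r}(z)\big)\subset B_{2r}(x).
\]
By \eqref{eq.dens}, $|E|\geq(2\theta-\theta^n)|B_r|\geq\theta|B_r|$. In $E$ we have $v-u=v\geq A(\theta r)^\alpha\geq\theta Tr^s$. Finally, $F(x)<c_\theta r^{-s}g(T)$ by \eqref{eq.A}. So \eqref{eq.gap} holds, and Lemma \ref{lem.comp} gives $u\leq v$.

Letting $\delta\to0$ along a sequence, we get $u(x)\leq A|x-z|^\alpha$ for a.e. $x$. Taking the infimum over a countable dense set of points $z\in\partial\Omega$ gives $u\leq Ad^\alpha$ in $\Omega$. The same applies to $-u$, which solves \eqref{eq.dir} with right hand side $-f$.
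\end{proof}

\section{Proof of Theorem \ref{thm.main}}\label{sec.main}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Take $\theta$ from \eqref{eq.dens} and $\alpha$ from \eqref{eq.alpha}. By Propositions \ref{prop.bdry} and \ref{prop.holder}, for every $A>A_0$,
\[
\|u\|_{L^\infty(\R^n)}\leq AR^\alpha,\qquad[u]_{C^\alpha(\R^n)}\leq\frac{A}{1-2^{\alpha-1}}.
\]
Now let $A\downarrow A_0$. Since $A_0\leq R^s\max\{1,2R^s/c_\theta\}\,g^{-1}(K)$, we obtain \eqref{eq.main}.
\end{proof}

\appendix

\section{Inequalities for Young functions}\label{app.young}

\begin{lem}
Condition \eqref{L} implies \eqref{g.scale}, \eqref{g.mono} and \eqref{g.lip}.
\end{lem}

\begin{proof}
Integrating $1/t\leq(\log g)'(t)\leq\Lambda/t$ gives \eqref{g.scale}. In particular, $g(t)/t$ is nondecreasing on $(0,\infty)$. Hence $0\leq g'(t)\leq\Lambda g(T)/T$ for a.e. $t\in[-T,T]$, which proves \eqref{g.lip}.

The monotonicity of $g(t)/t$ also makes $g$ superadditive on $[0,\infty)$. Thus $g(a)-g(b)\geq g(a-b)$ if $a\geq b\geq0$, and by oddness also if $0\geq a\geq b$. If $a>0>b$, then $g(a)-g(b)\geq g(\max\{a,-b\})\geq g(\frac{a-b}2)$. This proves \eqref{g.mono}.
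\end{proof}

\section{The optimal exponent}\label{app.sharp}

By Proposition \ref{prop.holder}, Theorem \ref{thm.sharp} reduces to the bound $|u|\leq Cg^{-1}(K)d^s$. Decay of order $d^s$ is obtained in \cite[Section 4]{FBSV}; we include a direct proof under our hypotheses. Step 1 below is a variant of the half-line computation in \cite[Lemma 4.1]{FBSV}. In Step 2 we compare with the tangent half-space, as is done for linear operators in \cite{RS2}.

\begin{lem}\label{lem.sharp}
Let $\sigma>0$ and $\psi(x):=(|x|-\sigma)_+$, and assume that $\inf_\Omega\psi>0$. Let $H:=1+\sup_\Omega\psi$ and $M>0$. Then $v:=M\min\{\psi,H\}^s$ belongs to $X(\Omega)$ and
\[
\gfls v\geq-C_2(1+\sigma^{-1})\,g(M)\quad\text{weakly in }\Omega,
\]
where $C_2$ depends only on $n$, $s$ and $\Lambda$.
\end{lem}

\begin{proof}
We have $|D_sv|\leq M$. Moreover, $v$ is bounded, and it is Lipschitz near $\overline\Omega$, so $v\in X(\Omega)$ as in Lemma \ref{lem.barrier}. Fix $x\in\Omega$ and put
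\[
a=\psi(x),\qquad e=\frac{x}{|x|},\qquad\ell(\xi)=a+e\cdot\xi,\qquad Q(\xi)=\frac{a^s-\ell(\xi)_+^s}{|\xi|^s}\in[-1,1].
\]

\medskip
{\bf Step 1.} We show that, for $\ve<a$,
\begin{equation}\label{eq.half}
\int_{|\xi|>\ve}\frac{g(MQ(\xi))}{|\xi|^{n+s}}\,d\xi\geq-n\omega_n\,a^{-s}g(M)\,(a/\ve-1)^{s-1}.
\end{equation}
Write $\xi=\pm a\omega/\tau$, where $|\omega|=1$, $b:=e\cdot\omega\in(0,1]$ and $0<\tau<N:=a/\ve$. The function $P(\tau):=\tau^s-(\tau-b)_+^s$ takes values in $[0,1]$, and
\[
Q(-a\omega/\tau)=P(\tau),\qquad Q(a\omega/\tau)=-P(\tau+b).
\]
So the radial integrals in the directions $\pm\omega$ add up to $a^{-s}$ times
\begin{multline*}
\int_0^Ng(MP)\,\tau^{s-1}\,d\tau-\int_b^{N+b}g(MP)\,(\tau-b)^{s-1}\,d\tau\\
=\frac1s\int_0^Ng(MP)P'\,d\tau-\int_N^{N+b}g(MP)\,(\tau-b)^{s-1}\,d\tau.
\end{multline*}
On the right, the first term equals $G(MP(N))/(sM)\geq0$, and the last integral is at most $g(M)(N-1)^{s-1}$. Integrating in $\omega$ gives \eqref{eq.half}.

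\medskip
{\bf Step 2.} Since $|x+\xi|\leq|x|+e\cdot\xi+|\xi|^2/(2|x|)$, we have $\psi(x+\xi)\leq(\ell+\eta)_+$ with $\eta=|\xi|^2/(2\sigma)$. For $\ell\neq0$,
\[
(\ell+\eta)_+^s\leq\ell_+^s+\eta|\ell|^{s-1}.
\]
If $\ell>0$, this follows from concavity. If $\ell<0$, the left side vanishes unless $\eta>|\ell|$, and then it is at most $\eta^s\leq\eta|\ell|^{s-1}$. Consequently $D_sv(x,x+\xi)\geq MQ(\xi)-M\eta|\ell|^{s-1}|\xi|^{-s}$. As both $D_sv$ and $MQ$ lie in $[-M,M]$, \eqref{g.lip} gives
\[
g(D_sv(x,x+\xi))\geq g(MQ(\xi))-g(M)\min\Big\{2,\frac{\Lambda}{2\sigma}|\xi|^{2-s}|\ell(\xi)|^{s-1}\Big\}.
\]

We integrate the minimum against $|\xi|^{-n-s}$. The region $|\xi|>1$ contributes at most $2n\omega_n/s$. By Fubini's theorem, $\int_{B_t}|\ell|^{s-1}\,d\xi\leq C(n,s)\,t^{n-1+s}$ for every value of $a$. So the shell $t/2<|\xi|\leq t$ contributes at most $C(n,s)\Lambda\sigma^{-1}t^{1-s}$, which is summable over $t=2^{-j}$, $j\geq0$. The right hand side of \eqref{eq.half} tends to zero with $\ve$, uniformly in $x\in\Omega$, and the lemma follows from \eqref{eq.trunc}.
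\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sharp}]
Let $r_0$ be the radius of the exterior balls, $C_3:=1+C_2(1+2/r_0)$ and $\theta':=2^{-n}$. Fix $r\in(0,1]$, depending only on $n,s,\Lambda,r_0$, such that $c_{\theta'}r^{-s}>C_3$. Take any
\[
M>M_0:=\max\big\{g^{-1}(K),\,2r^{-s}\|u\|_\infty,\,A_0\big\}.
\]
By Section \ref{sec.main}, $M_0\leq C(n,s,\Lambda,\Omega)\,g^{-1}(K)$.

Given $z\in\partial\Omega$, place the origin at the center of the exterior ball at $z$. Let $v$ be as in Lemma \ref{lem.sharp}, with $\sigma\in(r_0/2,r_0)$. Then $u\leq v$ in $\Omega^c$, and
\[
\gfls u-\gfls v\leq C_3\,g(M)\quad\text{weakly in }\Omega.
\]
For $x\in\Omega$, let $E\subset B_{2r}(x)$ be the ball of radius $r/2$ centered at $x+\frac{3r}{2}\frac{x}{|x|}$. In $E$ we have $\psi\geq r$, and hence $v-u\geq Mr^s/2$. Lemma \ref{lem.comp}, with $T=M$ and $\theta'$ in place of $\theta$, gives $u\leq v$. Letting $\sigma\to r_0=|z|$, we get $u(x)\leq M(|x|-|z|)^s\leq M|x-z|^s$ in $\Omega$.

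As in Proposition \ref{prop.bdry}, this implies $|u|\leq Md^s$. We finish by applying Proposition \ref{prop.holder} with $\alpha=s$ and $A=M$, and letting $M\downarrow M_0$.
\end{proof}

\end{document}
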